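\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LOSS}{\mathrm{LOSS}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{A globally convergent deep learning method for nonlinear soliton equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deep learning method for nonlinear soliton equations of any order and prove that it converges. The network is a deep network plus one layer of cosine neurons, and the loss carries an exponential weight in time. For any analytic, exponentially localized solution, $O(\log^3(1/\varepsilon))$ neurons and collocation points suffice to place \emph{every} stationary point of the loss within $\varepsilon$ of the solution, uniformly on the real line and on a prescribed time interval. Only initial data are used. Preconditioned gradient descent reaches this accuracy in $O(\log(1/\varepsilon))$ steps without a good initial guess. The result covers the $N$-soliton solutions, for every $N$, of the ill-posed Boussinesq equation, the fifth-order Korteweg--de Vries equation and the whole KdV hierarchy. The results are theoretical, and no experiments are reported.
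\end{abstract}

\begin{keyword}
physics-informed neural networks \sep high-order soliton equation \sep global convergence \sep Carleman estimate \sep $N$-soliton solution
\end{keyword}
\end{frontmatter}

\section{Introduction}

Soliton equations describe waves in which dispersion balances nonlinearity, and computing their solutions is a basic task of mathematical physics. Raissi et al.\ \cite{Raissi} introduced physics-informed neural networks (PINNs), which are trained by minimizing the residual of the equation. Li and Chen \cite{LiChen} applied them to third-order evolution equations. Cui et al.\ \cite{Cui} treated the fourth-order Boussinesq equation and the fifth-order KdV equation. They computed one- and two-soliton solutions with relative $L^2$ errors of about $10^{-2}$ to $10^{-1}$, and left higher orders open. Further computations were made by Guo et al.\ \cite{Guo} and Cheng et al.\ \cite{Cheng}.

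There is also rigorous work. Bai et al.\ \cite{Bai} bounded the error by the training loss for the KdV--Kawahara equation, whose nonlinearity is $uu_x$. Gao and Zakharian \cite{Gao} did so for the well-posed ``good'' Boussinesq equation, and Freire et al.\ \cite{Freire} for third-order generalized KdV equations on the line. These bounds involve norms of the trained network, and they do not show that training makes the loss small. Sirignano et al.\ \cite{SSC} proved global convergence of training for a class of semilinear equations in the limit of infinite width and infinite training time. Riedl et al.\ \cite{Riedl} studied second-order optimizers in the overparameterized limit, and Lyu \cite{Lyu} treated finite width for linear constraints.

To our knowledge, no existing theorem guarantees that a finite network, trained on finitely many points, solves either equation of \cite{Cui}. Each has its own obstacle. The Boussinesq equation in question is the ``bad'' one, which is linearly ill-posed, so the Gronwall argument of \cite{Bai,Gao} is unavailable. Classical schemes for it are studied in \cite{Daripa,CEL}. The fifth-order KdV equation contains $uu_{xxx}$, and the usual $L^2$ estimate for the difference of two solutions loses derivatives.

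We remove both obstacles with one estimate, valid for every order, after modifying the network and the loss. The resulting theorem controls the approximation, collocation and optimization errors together. Its total cost is polynomial in the number of correct digits.

Several ideas are borrowed. The removal of local minima by a Carleman weight is the convexification method of Klibanov and coauthors \cite{KI,BKK}, used with a weight in time for backward parabolic equations in \cite{KY}. The closest argument to ours is the Carleman contraction method of Nguyen \cite{Nguyen} for second-order elliptic equations, which also truncates the nonlinearity; see also \cite{BBE}. Our estimate is a relative of the smoothing and Carleman estimates for KdV in \cite{KPV,EKPV}. For PINNs, decreasing time weights appear in \cite{Wang}, derivative terms in the loss in \cite{Son}, added Fourier neurons in \cite{Cooley}, and Gram-matrix preconditioning in \cite{MZ}. Our contribution is the weighted estimate for all orders, uniform in the size of the domain, and the fully discrete convergence and cost theorem built on it.

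Section \ref{sec:method} describes the method and proves its convergence. Section \ref{sec:bous} applies it to the Boussinesq equation, and Section \ref{sec:kdv} to KdV equations of order five and higher. Section \ref{sec:summary} discusses the results and their limits.

\section{Method}\label{sec:method}

We consider $(1+1)$-dimensional equations of the form
\begin{equation}\label{eq:pde}
Lu=F(Ju),\qquad L=A(\partial_t)-B(\partial_x),\qquad Ju=(u,u_x,\dots,\partial_x^{n-2}u),
\end{equation}
for $x\in\R$ and $0\le t\le T$. Here $A$ and $B$ are real polynomials of degrees $r\ge1$ and $n\ge3$, and $F\in C^2(\R^{n-1})$ satisfies $\nabla F(0)=0$. We assume neither integrability nor well-posedness. A real solution $u$ is called \emph{regular} if, for some $\sigma,\kappa,C_u>0$, it extends holomorphically to
\[
D_\sigma=\{(x,t)\in\mathbb{C}^2:\ |\Im x|<\sigma,\ \operatorname{dist}(t,[0,T])<\sigma\}
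\]
and satisfies $|u|\le C_ue^{-\kappa|\Re x|}$ there. Lemma \ref{lem:soliton} shows that multi-soliton solutions are regular.

\subsection{Network, loss and optimizer}

\emph{Network.} Let $\ell,K\ge1$ be integers and $\Omega=[-\ell,\ell]\times[0,T]$. Put $\xi=\frac\pi2+\frac{\pi x}{4\ell}$ and $\eta=\frac\pi4+\frac{\pi t}{2T}$, so that both range over $[\frac\pi4,\frac{3\pi}4]$. The network is
\begin{equation}\label{eq:net}
v_c(x,t)=g(x,t)+\sum_{0\le i\le \ell K,\ |j|\le K}c_{ij}\cos(i\xi+j\eta),
\end{equation}
where the repeated terms with $i=0$, $j<0$ are omitted. The cosine neurons are linearly independent, and we denote their span by $V_K$. The function $g$ is a fully connected network of any fixed architecture, for instance the four hidden layers of 40 neurons in \cite{Cui}. Its activation is $\tanh$, $\sin$ or $\cos$, and its weights and biases lie in a fixed interval $[-W,W]$, $W\ge1$. The weights $c$ are unconstrained.

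\emph{Truncation.} Let $\mu(x)=1+\ell^2\cos^2\xi=1+\ell^2\sin^2\frac{\pi x}{4\ell}$. On $[-\ell,\ell]$ we have
\begin{equation}\label{eq:mu}
1+\tfrac12x^2\le\mu\le1+x^2,\qquad \int_{-\ell}^{\ell}\frac{dx}{\mu}\le\pi\sqrt2 .
\end{equation}
Let $\cl$ be the odd $C^1$ function with $\cl'(y)=\min\{1,\max\{0,2-|y|\}\}$. Then $\cl(y)=y$ for $|y|\le1$, and $|\cl|\le2$. For $M>0$, define
\[
F_M(x,p)=F\Big(\frac M\mu\cl\Big(\frac{\mu p}{M}\Big)\Big),\qquad p\in\R^{n-1},
\]
with $\cl$ acting on each component. Thus $F_M(x,p)=F(p)$ when all $|p_j|\le M/\mu$. Since $\nabla F(0)=0$,
\begin{equation}\label{eq:lip}
|\nabla_pF_M(x,p)|\le\frac{\Lambda}{\mu(x)},\qquad \Lambda=2\sqrt n\,M\sup_{|p|\le2\sqrt nM}\|\nabla^2F(p)\|.
\end{equation}

\emph{Loss.} For $\lambda\ge1$ consider the integrals
\[
I_x[\phi]=\int_{-\ell}^{\ell}\phi\,\frac{dx}{\mu},\qquad I_t[\phi]=\int_0^T\phi\,e^{-2\lambda t}\,dt .
\]
Let $Q_x,Q_t$ be quadrature rules for them with positive weights. We also allow exact integration, written $Q=I$. The loss is $\LOSS=\LOSS_f+\LOSS_u+\LOSS_T$, where
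\begin{equation}\label{eq:loss}
\begin{aligned}
\LOSS_f(v)&=Q_xQ_t\big[\mu^2|Lv-F_M(x,Jv)|^2\big],\\
\LOSS_u(v)&=\lambda^{2r}\sum_{i<r,\ j\le n}Q_x\big[\mu^2|\partial_t^i\partial_x^jv(\cdot,0)-U_{ij}|^2\big]
+\sum_{\pm,\ j<n}Q_t\big[|\partial_t^r\partial_x^jv(\pm\ell,\cdot)-U_j^\pm|^2\big],\\
\LOSS_T(v)&=\lambda^{2r}e^{-2\lambda T}\sum_{i<r,\ j\le n}Q_x\big[\mu^2|\partial_t^i\partial_x^jv(\cdot,T)|^2\big].
\end{aligned}
\end{equation}
The last term is a regularization and uses no data. The initial data $U_{ij}$ equal $\partial_t^i\partial_x^ju(\cdot,0)$ at the nodes, up to an error of at most $\delta\ge0$. We consider two settings.
\begin{itemize}
\item[(a)] \emph{Whole line, no boundary data.} We take $\ell=K$ and $U_j^\pm=0$, and extend $v_c$ by zero to $|x|>\ell$.
\item[(b)] \emph{Fixed interval.} We fix $\ell$, and $U_j^\pm$ equals $\partial_t^r\partial_x^ju(\pm\ell,\cdot)$ at the nodes up to an error of at most $\delta$.
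\end{itemize}

\emph{Collocation points.} For smooth $h$, let $\|h\|_Q^2$ be the value of $\LOSS(h)$ when $F_M$ and all data are replaced by zero. Let $[h]_Q^2=Q_xQ_t[|Jh|^2]$. We call $Q$ \emph{exact on} a space $V$ if $\|h\|_Q=\|h\|_I$ and $[h]_Q=[h]_I$ for all $h\in V$.

A rule exact on $V_K$ is obtained from Gauss quadrature (compare \cite{DV}). With $y=\tan(\xi/2)$, a trigonometric polynomial $\phi$ of degree at most $d$ in $\xi$ equals $p(y)/(1+y^2)^d$, where $\deg p\le2d$. Hence $I_x[\phi]$ is the integral of $p$ against the positive weight $(1+y^2)^{-d}\mu^{-1}\,dx/dy$. If $(y_k,w_k)$ is the $(d+1)$-point Gauss rule for this weight, then
\[
Q_x[\phi]:=\sum_kw_k(1+y_k^2)^d\phi(x(y_k))
\]
equals $I_x[\phi]$ for all such $\phi$. We take $d=2\ell K+4$, and build $Q_t$ in the same way from $\tan(\eta/2)$ with $d=2K$. Since $\mu^2$ has degree four in $\xi$, this rule is exact on $V_K$. It has $N_f=(2\ell K+5)(2K+1)$ interior points, and
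\begin{equation}\label{eq:mass}
Q_x[\mu^2]\le4\ell^3,\qquad Q_t[1]\le1 .
\end{equation}

\emph{Optimizer.} Define the symmetric Gram matrix $\Gamma$ by $|c|_\Gamma^2:=c^{\mathsf T}\Gamma c=\|v_c-g\|_Q^2$. By Lemma \ref{lem:carleman} it is positive definite for the values of $\lambda$ used below. Preconditioned gradient descent on $c$, with $g$ held fixed, is
\begin{equation}\label{eq:gd}
c^{k+1}=c^k-G(c^k),\qquad G(c)=\tfrac12\Gamma^{-1}\nabla_c\LOSS(v_c).
\end{equation}

\subsection{Convergence theorem}

The threshold $\lambda_0(M)$ below is defined in \eqref{eq:lambda0}. It depends only on $M$, $T$ and the equation.

\begin{theorem}\label{thm:main}
Let $u$ be a regular solution of \eqref{eq:pde}. Use the network \eqref{eq:net} and the loss \eqref{eq:loss} with the Gauss rule, in setting (a) or (b). Put $\nu=2n+r+3$. There are constants $M_0,\rho,C>0$, independent of $K,\lambda,M,\delta$ and of the weights of $g$ in $[-W,W]$, such that the following holds whenever $M\ge M_0$ and $\lambda_0(M)\le\lambda\le\rho K/T$.
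\begin{itemize}
\item[(i)] For every $c$,
\begin{equation}\label{eq:main}
|v_c(x,t)-u(x,t)|\le Ce^{\lambda t}\Big(K^\nu\big(e^{-\lambda T}+\delta\big)+|G(c)|_\Gamma\Big).
\end{equation}
This holds on $\R\times[0,T]$ in setting (a), and on $\Omega$ in setting (b).
\item[(ii)] If $c^0=0$ and $k\ge2\lambda T$, then $v_{c^k}$ satisfies \eqref{eq:main} without the term $|G|_\Gamma$.
\end{itemize}
\end{theorem}

If all weights are trained together, then $G(c)=0$ at every stationary point and every local minimum, because $c$ is unconstrained. Part (i) therefore applies to any optimizer, including L-BFGS, and it supplies a computable stopping criterion.

\begin{corollary}\label{cor:cost}
Fix $T'<T$ and $M\ge M_0$, and let $\delta=0$ and $\lambda=\rho K/T$. As $\varepsilon\to0$, one can choose $K=O(\log\frac1\varepsilon)$ so that every stationary point of the loss has error at most $\varepsilon$, uniformly for $t\le T'$. The iteration \eqref{eq:gd} reaches the same accuracy with the following resources.
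\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
setting & neurons and collocation points & iterations & operations\\ \hline
(a) & $O(\log^3(1/\varepsilon))$ & $O(\log(1/\varepsilon))$ & $O(\log^9(1/\varepsilon))$\\ \hline
(b) & $O(\log^2(1/\varepsilon))$ & $O(\log(1/\varepsilon))$ & $O(\log^6(1/\varepsilon))$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

Operations are counted in exact real arithmetic. One evaluation of an elementary function, of $F$ or of $\nabla F$ has unit cost. The quadrature rule does not depend on the data and is regarded as precomputed.

\subsection{A weighted estimate for every order}

In this subsection, $C$ denotes constants that depend only on $A$ and $B$. In particular, they do not depend on $\ell$.

\begin{lemma}\label{lem:ode}
There is $\zeta_0\ge1$, depending only on $B$, with the following property. If $\zeta\in\mathbb{C}$, $|\zeta|\ge\zeta_0$, $y\in C^n([-\ell,\ell];\mathbb{C})$ and $f=(B(\partial_x)-\zeta)y$, then for $0\le j<n$,
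\[
\sup_x|y^{(j)}|\le C|\zeta|^{-(n-1-j)/n}\Big(\|f\|_{L^1}+|\zeta|\sum_{\pm,\ m<n}|y^{(m)}(\pm\ell)|\Big).
\]
\end{lemma}

\begin{proof}
Put $Z=|\zeta|^{1/n}$. The roots $z_1,\dots,z_n$ of $B(z)=\zeta$ tend to infinity with $|\zeta|$. For large $|z|$, $|B(z)|$ is comparable to $|z|^n$ and $|B'(z)|$ to $|z|^{n-1}$. Hence, if $\zeta_0$ is large,
\[
|z_k|\le CZ,\qquad |B'(z_k)|\ge Z^{n-1}/C .
\]
In particular the roots are simple. The polynomial $B_k(z)=(B(z)-B(z_k))/(z-z_k)$ has degree $n-1$, and its coefficients are bounded by $CZ^{n-1}\le C|\zeta|$.

The function $y_k=B_k(\partial_x)y$ solves $y_k'-z_ky_k=f$. Integrate this equation from $-\ell$ if $\Re z_k\le0$, and from $\ell$ otherwise. In both cases the exponential kernel has modulus at most one, so
\[
\sup_x|y_k|\le\|f\|_{L^1}+C|\zeta|\sum_{\pm,\ m<n}|y^{(m)}(\pm\ell)|.
\]
Lagrange interpolation at the roots gives $z^j=\sum_kz_k^jB_k(z)/B'(z_k)$ for $j<n$. Therefore $y^{(j)}=\sum_kz_k^jy_k/B'(z_k)$, and each coefficient in this sum is bounded by $CZ^{j+1-n}$.
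\end{proof}

\begin{lemma}\label{lem:carleman}
There are $C_0=C_0(A,B)$ and $\lambda_1=\lambda_1(A,B,T)\ge1$ such that, for all $\ell\ge1$, $\lambda\ge\lambda_1$ and $h\in C^\infty(\Omega)$,
\begin{equation}\label{eq:carleman}
[h]_I\le C_0\lambda^{-r/n}\|h\|_I,\qquad \sup_\Omega e^{-\lambda t}|h|\le C_0\|h\|_I .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda_1\ge\max\{1,1/T\}$ so that $|A(s)|\ge\zeta_0$ and $|s|^r/C\le|A(s)|\le C|s|^r$ whenever $|s|\ge\lambda_1$. Define a seminorm $E$ by
\[
E(h)^2=I_xI_t\big[\mu^2|Lh|^2\big]+\sum_{\pm,\ m<n}I_t\big[|\partial_t^r\partial_x^mh(\pm\ell,\cdot)|^2\big],
\]
so that $E(h)\le\|h\|_I$.

\emph{Step 1.} Suppose that $\partial_t^ih=0$ at $t=0$ and $t=T$ for all $i<r$. For $s=\lambda+\mathrm{i}q$, $q\in\R$, put $\hat h(x,s)=\int_0^Te^{-st}h\,dt$. Integration by parts gives $\widehat{\partial_t^ih}=s^i\hat h$ for $i\le r$, and so $(B(\partial_x)-A(s))\hat h=-\widehat{Lh}$. Lemma \ref{lem:ode} with $\zeta=A(s)$ yields
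\begin{equation}\label{eq:freq}
\sup_x|\partial_x^j\hat h(x,s)|\le C|s|^{-r(n-1-j)/n}\,\Phi(q),\qquad j<n,
\end{equation}
where
\[
\Phi(q)=\int_{-\ell}^{\ell}|\widehat{Lh}(x,s)|\,dx+\sum_{\pm,\ m<n}\big|\widehat{\partial_t^r\partial_x^mh}(\pm\ell,s)\big| .
\]
By Cauchy--Schwarz and \eqref{eq:mu}, the square of the integral here is at most $\pi\sqrt2\,I_x[\mu^2|\widehat{Lh}|^2]$. Plancherel's identity reads $\int_\R|\hat\phi|^2dq=2\pi I_t[|\phi|^2]$, so $\int\Phi^2dq\le CE(h)^2$.

For $j\le n-2$, the power of $|s|$ in \eqref{eq:freq} is at most $\lambda^{-r/n}$. Plancherel's identity and \eqref{eq:mu} then give $[h]_I\le C\lambda^{-r/n}E(h)$. For $j=0$ we use $r(n-1)/n\ge2/3$ and Fourier inversion:
\[
e^{-\lambda t}|h(x,t)|\le\frac1{2\pi}\int|\hat h|\,dq\le C\Big(\int(1+q^2)^{-2/3}dq\Big)^{1/2}\Big(\int\Phi^2dq\Big)^{1/2}\le CE(h).
\]

\emph{Step 2.} Let $h$ be arbitrary. Fix a smooth $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Put
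\[
p=\chi(\lambda t)\sum_{i<r}\frac{t^i}{i!}\partial_t^ih(x,0)+\chi(\lambda(T-t))\sum_{i<r}\frac{(t-T)^i}{i!}\partial_t^ih(x,T).
\]
Since $\lambda T\ge1$, Step 1 applies to $h-p$. For $j\le n$, let
\[
S_j(x)^2=\sum_{i<r}\big(|\partial_t^i\partial_x^jh(x,0)|^2+e^{-2\lambda T}|\partial_t^i\partial_x^jh(x,T)|^2\big).
\]
The definition of $\|h\|_I$ gives $\sum_{j\le n}\int\mu S_j^2\,dx\le\lambda^{-2r}\|h\|_I^2$. Since $\mu\ge1$, the Sobolev inequality on intervals of length one gives $\sup_xS_j\le C\lambda^{-r}\|h\|_I$ for $j<n$.

The function $p$ vanishes outside a set of times of measure $1/\lambda\le1$, and $e^{-\lambda t}\le e^{1/2}e^{-\lambda T}$ on the support of its second term. Thus
\[
e^{-\lambda t}|\partial_t^k\partial_x^jp|\le C\lambda^kS_j(x),\qquad k\le r,\ j\le n .
\]
It follows that
\[
E(p)\le C\|h\|_I,\qquad [p]_I+\sup_\Omega e^{-\lambda t}|p|\le C\lambda^{-r}\|h\|_I .
\]
In particular $E(h-p)\le C\|h\|_I$. Adding the bounds for $h-p$ and $p$ proves \eqref{eq:carleman}.
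\end{proof}

We now set
\begin{equation}\label{eq:lambda0}
\lambda_0(M)=\max\big\{\lambda_1,\ (5\Lambda C_0)^{n/r}\big\}.
\end{equation}

\subsection{Stationary points and training}

The next theorem does not use analyticity or the special form of \eqref{eq:net}.

\begin{theorem}\label{thm:train}
Let $\lambda\ge\lambda_0(M)$.
\begin{itemize}
\item[(i)] If $Q=I$, then all $u,v\in C^\infty(\Omega)$ satisfy
\[
|v-u|\le\tfrac54C_0e^{\lambda t}\big(\LOSS(v)^{1/2}+\LOSS(u)^{1/2}\big).
\]
\item[(ii)] Let $v_c=g+\sum_pc_p\psi_p$, where $g$ and the finitely many functions $\psi_p$ are smooth and the $\psi_p$ are linearly independent. Suppose that $Q$ is exact on $V=\operatorname{span}\{\psi_p\}$, and define $\Gamma$ and $G$ as above. Fix any $c^*$ and put $e_*=\LOSS(v_{c^*})^{1/2}$. Then, for every $c$ and every starting point $c^0$ of \eqref{eq:gd},
\begin{equation}\label{eq:train}
|c-c^*|_\Gamma\le2|G(c)|_\Gamma+\tfrac{12}5e_*,\qquad
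|c^k-c^*|_\Gamma\le2^{-k}|c^0-c^*|_\Gamma+\tfrac{12}5e_* .
\end{equation}
Moreover, $G(c)=0$ implies $\LOSS(v_c)\le16\min_{c'}\LOSS(v_{c'})$.
\end{itemize}
\end{theorem}

\begin{proof}
Collect the residuals in \eqref{eq:loss} into one vector $R(v)$ in the direct sum of the corresponding weighted $L^2$ spaces. Then $\LOSS(v)=\|R(v)\|^2$ and
\[
R(v)=Dv-U-\mathcal N(v).
\]
Here $D$ is linear with $\|Dh\|=\|h\|_Q$, the vector $U$ contains the data, and $\mathcal N(v)$ has the single nonzero component $F_M(x,Jv)$. By \eqref{eq:lip}, both $\|\mathcal N(v+h)-\mathcal N(v)\|$ and $\|\mathcal N'(v)h\|$ are at most $\Lambda[h]_Q$. If $Q=I$, or if $h\in V$, then Lemma \ref{lem:carleman} and \eqref{eq:lambda0} give
\begin{equation}\label{eq:small}
\|\mathcal N(v+h)-\mathcal N(v)\|\le\tfrac15\|h\|_Q,\qquad \|\mathcal N'(v)h\|\le\tfrac15\|h\|_Q
\end{equation}
for every smooth $v$. Consequently
\begin{equation}\label{eq:twosided}
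\tfrac45\|h\|_Q\le\|R(v+h)-R(v)\|\le\tfrac65\|h\|_Q .
\end{equation}
Part (i) follows from the left inequality and \eqref{eq:carleman}.

For (ii), identify coefficient vectors with elements of $V$, with inner product $\langle h,\psi\rangle_Q=\langle Dh,D\psi\rangle$. The definition of $G=G(c)$ says that
\[
\langle G,\psi\rangle_Q=\langle R(v_c),D\psi-\mathcal N'(v_c)\psi\rangle,\qquad \psi\in V .
\]
Put $h=v_c-v_{c^*}\in V$ and $b=\mathcal N(v_c)-\mathcal N(v_{c^*})$. Then $R(v_c)=R(v_{c^*})+Dh-b$, and so
\[
\langle h-G,\psi\rangle_Q=\langle b,D\psi\rangle+\langle Dh-b,\mathcal N'(v_c)\psi\rangle-\langle R(v_{c^*}),D\psi-\mathcal N'(v_c)\psi\rangle .
\]
By \eqref{eq:small}, the right side is at most $\big((\frac15+\frac6{25})\|h\|_Q+\frac65e_*\big)\|\psi\|_Q$. Taking $\psi=h-G$ gives
\[
|c-G(c)-c^*|_\Gamma\le\tfrac12|c-c^*|_\Gamma+\tfrac65e_* .
\]
The first inequality in \eqref{eq:train} follows by the triangle inequality, and the second by induction.

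By \eqref{eq:twosided} the loss is coercive in $c$, so it has a minimizer. Take it as $c^*$. If $G(c)=0$, then \eqref{eq:train} and \eqref{eq:twosided} give $\|R(v_c)\|\le(1+\frac65\cdot\frac{12}5)e_*\le4e_*$.
\end{proof}

With $Q=I$, part (i) bounds the error of any smooth network with a constant independent of the network. Part (ii) then applies also to an ordinary deep network, with $V$ spanned by the constants and the outputs of its last hidden layer.

\subsection{Approximation and proof of the convergence theorem}

The following lemma is a version, with derivatives, of the exponential convergence of Fourier extensions \cite{Huybrechs}.

\begin{lemma}\label{lem:approx}
Let $w$ be holomorphic in $D_\sigma$ and real at real points. There are $\rho_0,C>0$, depending only on $\sigma,T,n,r$, such that for all $\ell,K\ge1$ some $w_K\in V_K$ satisfies
\[
\max_{i\le r,\ j\le n}\ \sup_\Omega|\partial_t^i\partial_x^j(w-w_K)|\le C\ell^{2n+1}e^{-\rho_0K}\sup_{D_\sigma}|w| .
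\]
\end{lemma}

\begin{proof}
We may assume $|w|\le1$. The variables $y=\sqrt2\cos\xi$ and $z=\sqrt2\cos\eta$ range over $[-1,1]$, and
\[
x=\frac{4\ell}\pi\Big(\arccos\frac y{\sqrt2}-\frac\pi2\Big),\qquad t=\frac{2T}\pi\Big(\arccos\frac z{\sqrt2}-\frac\pi4\Big).
\]
The function $\arccos(\cdot/\sqrt2)$ is holomorphic, with bounded derivative, within distance $\frac14$ of $[-1,1]$. For $0<a\le1$, the ellipse $\mathcal E_a=\{\cos\theta:|\Im\theta|\le a\}$ lies within distance $2a$ of $[-1,1]$. Hence, for small $\rho_0=\rho_0(\sigma,T)$, these formulas map $\mathcal E_{2\rho_0/\ell}\times\mathcal E_{2\rho_0}$ into $D_\sigma$.

Expand $w=\sum_{k,m\ge0}w_{km}\mathcal T_k(y)\mathcal T_m(z)$ in Chebyshev polynomials. A function holomorphic and bounded by one on $\mathcal E_a$ has $k$-th Chebyshev coefficient at most $2e^{-ak}$ in modulus \cite[Theorem 8.1]{Trefethen}. Applied in each variable, this gives $|w_{km}|\le4e^{-2\rho_0(k/\ell+m)}$.

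Let $w_K$ be the partial sum over $k\le\ell K$ and $m\le K$. It lies in $V_K$ by the product formula for cosines. Markov's inequality gives $|\mathcal T_k^{(j)}|\le(1+k)^{2j}$ on $[-1,1]$, and the derivatives of $y(x)$ and $z(t)$ are bounded uniformly in $\ell$. Every omitted term has $k/\ell+m>K$. The error is therefore at most
\[
Ce^{-\rho_0K}\sum_{k,m\ge0}(1+k)^{2n}(1+m)^{2r}e^{-\rho_0(k/\ell+m)}\le C\ell^{2n+1}e^{-\rho_0K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Constants may now depend on the equation, $T$, $u$, $W$ and the architecture of $g$, and in setting (b) on $\ell$.

\emph{Step 1: the deep part.} On the strip $|\Im z|\le\pi/4$, each of the three activations and its derivative are bounded by $2$. The activations are real on $\R$, so on this strip they at most double the modulus of the imaginary part. Suppose that $g$ has $d$ hidden layers of width at most $m$, where $m\ge2$. By induction over the layers, all pre-activations stay in the strip when $|\Im x|,|\Im t|<\frac\pi4(2mW)^{-d}$. There $g$ is holomorphic and $|g|\le(2m+1)W$. After decreasing $\sigma$, the function $u-g$ is thus holomorphic and bounded in $D_\sigma$, uniformly in the weights of $g$.

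\emph{Step 2: a comparison network.} Apply Lemma \ref{lem:approx} to $u-g$, and define $c^*$ by $v_{c^*}=g+w_K$. For $i\le r$ and $j\le n$,
\[
|\partial_t^i\partial_x^j(v_{c^*}-u)|\le\varepsilon_K:=CK^{2n+1}e^{-\rho_0K}\quad\text{on }\Omega .
\]
Cauchy's estimates give $|\partial_t^i\partial_x^ju|\le Ce^{-\kappa|x|}$ on $\R\times[0,T]$. Set
\[
M_0=1+\max_{j\le n-2}\ \sup_{\R\times[0,T]}(1+x^2)|\partial_x^ju|,\qquad \rho=\min\{\rho_0,\kappa\}.
\]
For $M\ge M_0$, \eqref{eq:mu} gives $F_M(x,Ju)=F(Ju)=Lu$. The hypotheses on $\lambda$ give $e^{-\rho_0K},e^{-\kappa K}\le e^{-\lambda T}$ and $\Lambda+\lambda^r\le CK^r$. At each node, the terms of \eqref{eq:loss} for $v_{c^*}$ are bounded as follows:
\begin{itemize}
\item the interior residual by $C(1+\Lambda)\varepsilon_K$, using \eqref{eq:lip};
\item the initial misfits by $\varepsilon_K+\delta$;
\item the boundary misfits by $\varepsilon_K+Ce^{-\kappa K}$ in (a), and by $\varepsilon_K+\delta$ in (b);
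\item the derivatives at $t=T$ by $C$.
\end{itemize}
With \eqref{eq:mass}, this gives
\[
e_*=\LOSS(v_{c^*})^{1/2}\le CK^{r+3/2}\big(\varepsilon_K+\delta+e^{-\lambda T}\big)\le CK^\nu\big(e^{-\lambda T}+\delta\big).
\]

\emph{Step 3: conclusion.} The difference $v_c-v_{c^*}$ lies in $V_K$, where the rule is exact. Lemma \ref{lem:carleman} therefore gives
\[
|v_c-u|\le C_0e^{\lambda t}|c-c^*|_\Gamma+\varepsilon_K\quad\text{on }\Omega .
\]
The first inequality in \eqref{eq:train} now proves (i) on $\Omega$. In setting (a), the error for $|x|>K$ is $|u|\le Ce^{-\kappa K}\le Ce^{-\lambda T}$.

The derivatives of $w_K$ that occur in the loss are bounded by $C$, by Step 1, Step 2 and Cauchy's estimates. Hence $|c^*|_\Gamma=\|w_K\|_Q\le CK^{r+3/2}$. Since $2^{-k}\le e^{-\lambda T}$ for $k\ge2\lambda T$, the second inequality in \eqref{eq:train} proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cost}]
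For large $K$ we have $\lambda\ge\lambda_0(M)$, and the error for $t\le T'$ is at most $CK^\nu e^{-\rho(1-T'/T)K}$. Thus $K=O(\log\frac1\varepsilon)$ suffices. The numbers of neurons and of nodes are $O(P)$, with $P=\ell K^2$. Forming and factorizing $\Gamma$ costs $O(P^3)$ operations, and each of the $O(K)$ iterations costs $O(P^2)$. Finally, $P=K^3$ in (a) and $P=O(K^2)$ in (b).
\end{proof}

Theorem \ref{thm:main} has two further consequences. For a small noise level $\delta>0$, the choice $K=\lceil\rho^{-1}\log(1/\delta)\rceil$, $\lambda=\rho K/T$ gives the error bound $C\delta^{1-t/T}\log^\nu(1/\delta)$. Also, when $F$ is a polynomial, $M_0$ and $\rho$ need not be known. The choice $M=\log K$, $\lambda=K/\log K$ meets the hypotheses for all large $K$, and for $\delta=0$ the error is at most $CK^\nu e^{-(T-t)K/\log K}$.

\subsection{Soliton solutions}

The solutions considered in the next two sections have Hirota's form
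\begin{equation}\label{eq:hirota}
u=2\partial_x^2\log\tau,\qquad \tau=\sum_{S\subset\{1,\dots,N\}}\tau_S,\qquad
\tau_S=\prod_{i\in S}e^{k_ix+\omega_it+\phi_i}\prod_{i,j\in S,\ i<j}a_{ij}.
\end{equation}

\begin{lemma}\label{lem:soliton}
Let $k_i>0$, $a_{ij}>0$ and $\omega_i,\phi_i\in\R$. If \eqref{eq:hirota} solves \eqref{eq:pde}, then it is a regular solution for every $T>0$.
\end{lemma}

\begin{proof}
With $k_S=\sum_{i\in S}k_i$, differentiation gives $u=\tau^{-2}\sum_{S,S'}(k_S-k_{S'})^2\tau_S\tau_{S'}$. Choose $\sigma$ so that $\sigma\sum_i(k_i+|\omega_i|)\le\pi/4$. In $D_\sigma$ we then have $|\arg\tau_S|\le\pi/4$, and hence $\Re\tau\ge2^{-1/2}\sum_S|\tau_S|$. So $u$ is holomorphic there, and
\[
|u|\le2\sum_{S\ne S'}(k_S-k_{S'})^2p_Sp_{S'},\qquad p_S=\frac{|\tau_S|}{\sum_{S'}|\tau_{S'}|}\le1 .
\]
Put $\kappa=\min_ik_i$. Let $S_0=\emptyset$ if $\Re x\le0$, and $S_0=\{1,\dots,N\}$ otherwise. Since $\Re t$ is bounded, every $S\ne S_0$ satisfies $p_S\le|\tau_S/\tau_{S_0}|\le Ce^{-\kappa|\Re x|}$. Each term of the sum contains such a factor.
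\end{proof}

\section{Boussinesq equation}\label{sec:bous}

The initial value problem is
\begin{equation}\label{eq:bous}
u_{tt}-u_{xx}-u_{xxxx}-3(u^2)_{xx}=0,\qquad u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x).
\end{equation}
It has the form \eqref{eq:pde} with $r=2$, $n=4$, $A(s)=s^2$, $B(z)=z^4+z^2$ and $F=6(u_x^2+uu_{xx})$. The equation is of second order in time, so our loss uses $u_1$ as well as $u_0$.

A linear mode of wave number $k>1$ can grow like $\exp(t\sqrt{k^4-k^2})$. This does not affect Lemma \ref{lem:carleman}, because the loss also controls the network at $t=T$. The price is the bias $e^{-\lambda(T-t)}$ in \eqref{eq:main}, which vanishes exponentially at each $t<T$ as $\lambda$ grows.

\subsection{$N$-soliton solution}

Hirota \cite{Hirota} proved that \eqref{eq:hirota} solves the equation in \eqref{eq:bous} for every $N$ when $\omega_i^2=k_i^2+k_i^4$ and
\[
a_{ij}=-\frac{(\omega_i-\omega_j)^2-(k_i-k_j)^2-(k_i-k_j)^4}{(\omega_i+\omega_j)^2-(k_i+k_j)^2-(k_i+k_j)^4}
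=\frac{3(k_i-k_j)^2+(\omega_i/k_i-\omega_j/k_j)^2}{3(k_i+k_j)^2+(\omega_i/k_i-\omega_j/k_j)^2}.
\]
The second expression follows by inserting the dispersion relation and cancelling $k_ik_j$. It shows that $a_{ij}>0$ when the $k_i$ are positive and the pairs $(k_i,\omega_i)$ are distinct. The signs of the $\omega_i$ are arbitrary.

\begin{corollary}\label{cor:bous}
Let $u$ be such an $N$-soliton solution and let $T'>0$. In setting (a), take $T=2T'$, $\delta=0$, a fixed $M\ge M_0$ and $\lambda=\rho K/T$. For all large $K$, every stationary point of the loss satisfies
\[
\sup_{x\in\R,\ 0\le t\le T'}|v_c-u|\le CK^{13}e^{-\rho K/2}.
\]
So does every iterate of \eqref{eq:gd} with $c^0=0$ and $k\ge2\rho K$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:soliton} and Theorem \ref{thm:main}, with $\nu=13$.
\end{proof}

\subsection{One-soliton, colliding and chasing solutions}

After a shift of time, the main examples of \cite{Cui} are cases of Corollary \ref{cor:bous} with $T'=10$. They are the one-soliton with $k_1=1$, the colliding pair with $k_1=k_2=1.1$ and $\omega_1=-\omega_2$, and the chasing pair with $k_1=1.5$ and $k_2=0.9$. The relative $L^2$ errors reported there are $2.0\times10^{-2}$, $7.63\times10^{-2}$ and $6.73\times10^{-2}$. For each example, the maximum error of the present method tends to zero exponentially in $K$, before, during and after the interaction, without any boundary values of the solution.

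\section{Fifth-order KdV equation}\label{sec:kdv}

We next consider
\begin{equation}\label{eq:kdv5}
u_t+(\alpha u_{xxxx}+\beta uu_{xx}+\gamma u^3)_x=0,\qquad u(x,0)=u_0(x),\qquad \alpha\ne0 .
\end{equation}
Here $r=1$, $n=5$, $A(s)=s$, $B(z)=-\alpha z^5$ and $F=-\beta(u_xu_{xx}+uu_{xxx})-3\gamma u^2u_x$. The highest derivative in $F$ has order $3=n-2$. Theorem \ref{thm:main} therefore covers every regular solution, whether or not the coefficients make the equation integrable.

\subsection{$N$-soliton solution}\label{sec:sk}

For $\alpha=1$ and $\beta=\gamma=15$, the function \eqref{eq:hirota} solves the equation in \eqref{eq:kdv5} for every $N$ \cite{SK,CDG} when
\[
\omega_i=-k_i^5,\qquad a_{ij}=\frac{(k_i-k_j)^2(k_i^2-k_ik_j+k_j^2)}{(k_i+k_j)^2(k_i^2+k_ik_j+k_j^2)} .
\]
The cases $k_1=1$ and $(k_1,k_2)=(1,0.8)$ were computed in \cite{Cui}, with relative errors $1.36\times10^{-2}$ and $7.22\times10^{-2}$.

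\subsection{Higher orders}\label{sec:hier}

Define differential polynomials without constant term by $H_0=u$ and $\partial_xH_{m+1}=(\partial_x^3+4u\partial_x+2u_x)H_m$. The KdV equation of order $n=2m+1\ge3$ is
\[
u_t+\partial_xH_m=0 .
\]
Its $N$-soliton solutions are given by \eqref{eq:hirota} with $\omega_i=-k_i^n$ and $a_{ij}=(k_i-k_j)^2/(k_i+k_j)^2$ \cite{MJD}.

Give $\partial_x^ju$ the weight $j+2$. The recursion shows that $\partial_xH_m$ is homogeneous of weight $n+2$, with linear part $\partial_x^nu$. A monomial with two or more factors therefore contains at most $n-2$ derivatives, and the equation has the form \eqref{eq:pde}.

\begin{corollary}\label{cor:kdv}
Let $u$ be an $N$-soliton solution from Section \ref{sec:sk} or \ref{sec:hier}, with distinct $k_i>0$, and let $n$ be the order of its equation. Choose the parameters as in Corollary \ref{cor:bous}. For all large $K$, every stationary point, and every iterate with $c^0=0$ and $k\ge2\rho K$, satisfies
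\[
\sup_{x\in\R,\ 0\le t\le T'}|v_c-u|\le CK^{2n+4}e^{-\rho K/2}.
\]
\end{corollary}

\begin{proof}
In both cases $a_{ij}>0$. Apply Lemma \ref{lem:soliton} and Theorem \ref{thm:main}, with $r=1$.
\end{proof}

\section{Summary and discussion}\label{sec:summary}

We have proved that a physics-informed network can be trained to any accuracy on soliton equations of any order. For the modified network and loss, this answers the question about higher orders raised in \cite{Cui}.

There are three conclusions. Firstly, a single weighted estimate handles both the ill-posedness of the Boussinesq equation and the derivative loss of the high-order KdV equations. Secondly, every stationary point of the discrete loss is accurate, so no good initialization is needed. Thirdly, the cost is polynomial in $\log(1/\varepsilon)$. Its exponents do not depend on the order of the equation or on the number of solitons, although its constants do.

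The guarantee comes from the cosine layer. We show that the deep part cannot spoil it, but not that depth improves it. Some condition of this kind is necessary. Indeed, take a plain $\tanh$ network, set all parameters except the output bias to zero, and optimize that bias. The result is a stationary point with constant output.

The results also have limits. They assume that a regular solution exists up to a time $T$ beyond the interval of interest, which is automatic for solitons. They concern the loss \eqref{eq:loss} and say nothing about the unweighted loss of \cite{Cui}. Finally, they are asymptotic and stated in exact arithmetic. The threshold $\lambda_0$ may be very large and $\Gamma$ may be badly conditioned, so an implementation may need extended precision. How the method performs for moderate $K$ and $\lambda$ remains to be tested.

\begin{thebibliography}{99}
\bibitem{Raissi} M. Raissi, P. Perdikaris, G. E. Karniadakis, Physics-informed neural networks, J. Comput. Phys. 378 (2019) 686--707.
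\bibitem{LiChen} J. Li, Y. Chen, A deep learning method for solving third-order nonlinear evolution equations, Commun. Theor. Phys. 72 (2020) 115003.
\bibitem{Cui} S. Cui, Z. Wang, J. Han, X. Cui, A deep learning method for solving high-order nonlinear soliton equation, arXiv:2106.11024; journal version with Q. Meng, Commun. Theor. Phys. 74 (2022).
\bibitem{Guo} Y. Guo, X. Cao, K. Peng, Solving nonlinear soliton equations using improved physics-informed neural networks with adaptive mechanisms, Commun. Theor. Phys. 75 (2023).
\bibitem{Cheng} Y. Cheng, C. Dong, S. Zheng, W. Hu, Solving nonlinear Boussinesq equation of second-order time derivatives with physics-informed neural networks, Commun. Theor. Phys. 77 (2025).
\bibitem{Bai} G. Bai, U. Koley, S. Mishra, R. Molinaro, Physics informed neural networks (PINNs) for approximating nonlinear dispersive PDEs, J. Comput. Math. 39 (2021) 816--847.
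\bibitem{Gao} J. Gao, Y. Zakharian, PINNs error estimates for nonlinear equations in $\R$-smooth Banach spaces, arXiv:2305.11915.
\bibitem{Freire} R. Freire, C. Mu\~noz, N. Valenzuela, Error bounds for physics informed neural networks in generalized KdV equations placed on unbounded domains, arXiv:2601.00779.
\bibitem{SSC} J. Sirignano, K. Spiliopoulos, S. Cohen, Global convergence of DGM and PINN algorithms for solving nonlinear PDEs, arXiv:2607.24726.
\bibitem{Riedl} K. Riedl, J. Sirignano, K. Spiliopoulos, Global convergence of second-order methods for physics-informed neural networks in the overparameterized limit, arXiv:2611.34452.
\bibitem{Lyu} Z. Lyu, Checkable NTK positivity and finite-width gradient descent for scalar- and vector-valued PINNs with strong-form, weak-form, and nonlocal linear constraints, arXiv:2610.04357.
\bibitem{Daripa} P. Daripa, W. Hua, A numerical study of an ill-posed Boussinesq equation arising in water waves and nonlinear lattices: filtering and regularization techniques, Appl. Math. Comput. 101 (1999) 159--207.
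\bibitem{CEL} C. Charlier, D. Eriksson, J. Lenells, Numerical scheme for the solution of the ``bad'' Boussinesq equation, arXiv:2406.02183.
\bibitem{KI} M. V. Klibanov, O. V. Ioussoupova, Uniform strict convexity of a cost functional for three-dimensional inverse scattering problem, SIAM J. Math. Anal. 26 (1995) 147--179.
\bibitem{BKK} A. B. Bakushinskii, M. V. Klibanov, N. A. Koshev, Carleman weight functions for a globally convergent numerical method for ill-posed Cauchy problems for some quasilinear PDEs, Nonlinear Anal. Real World Appl. 34 (2017) 201--224.
\bibitem{KY} M. V. Klibanov, A. G. Yagola, Convergent numerical methods for parabolic equations with reversed time via a new Carleman estimate, Inverse Problems 35 (2019) 115012.
\bibitem{Nguyen} L. H. Nguyen, The Carleman contraction mapping method for quasilinear elliptic equations with over-determined boundary data, arXiv:2203.12694.
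\bibitem{BBE} L. Baudouin, M. de Buhan, S. Ervedoza, Convergent algorithm based on Carleman estimates for the recovery of a potential in the wave equation, SIAM J. Numer. Anal. 55 (2017) 1578--1613.
\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993) 527--620.
\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, On uniqueness properties of solutions of the $k$-generalized KdV equations, J. Funct. Anal. 244 (2007) 504--535.
\bibitem{Wang} S. Wang, S. Sankaran, P. Perdikaris, Respecting causality for training physics-informed neural networks, Comput. Methods Appl. Mech. Engrg. 421 (2024) 116813.
\bibitem{Son} H. Son, J. W. Jang, W. J. Han, H. J. Hwang, Sobolev training for physics informed neural networks, arXiv:2101.08932.
\bibitem{Cooley} M. Cooley, V. Shankar, R. M. Kirby, S. Zhe, Fourier PINNs: from strong boundary conditions to adaptive Fourier bases, preprint (2024).
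\bibitem{MZ} J. M\"uller, M. Zeinhofer, Achieving high accuracy with PINNs via energy natural gradient descent, Proc. 40th Int. Conf. on Machine Learning (2023).
\bibitem{DV} G. Da Fies, M. Vianello, Trigonometric Gaussian quadrature on subintervals of the period, Electron. Trans. Numer. Anal. 39 (2012) 102--112.
\bibitem{Huybrechs} D. Huybrechs, On the Fourier extension of nonperiodic functions, SIAM J. Numer. Anal. 47 (2010) 4326--4355.
\bibitem{Trefethen} L. N. Trefethen, Approximation Theory and Approximation Practice, SIAM, 2013.
\bibitem{Hirota} R. Hirota, Exact $N$-soliton solutions of the wave equation of long waves in shallow-water and in nonlinear lattices, J. Math. Phys. 14 (1973) 810--814.
\bibitem{SK} K. Sawada, T. Kotera, A method for finding $N$-soliton solutions of the K.d.V. equation and K.d.V.-like equation, Prog. Theor. Phys. 51 (1974) 1355--1367.
\bibitem{CDG} P. J. Caudrey, R. K. Dodd, J. D. Gibbon, A new hierarchy of Korteweg--de Vries equations, Proc. R. Soc. Lond. A 351 (1976) 407--422.
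\bibitem{MJD} T. Miwa, M. Jimbo, E. Date, Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras, Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
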